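\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}[Cor]{Proposition}
\newtheorem{Lem}[Cor]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Cor]{Remark}

\renewcommand\ge{\geqslant} \renewcommand\le{\leqslant}
\def\R{{\mathbb R}} \def\C{{\mathbb C}} \def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}} \def\N{{\mathbb N}}
\def\fg{{\mathfrak g}} \def\fh{{\mathfrak h}} \def\ft{{\mathfrak t}}
\def\fs{{\mathfrak s}} \def\fa{{\mathfrak a}} \def\fp{{\mathfrak p}}
\def\Diff{\operatorname{Diff}} \def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}} \def\St{\operatorname{St}}
\def\rk{\operatorname{rk}} \def\Lie{\operatorname{Lie}}
\def\Hom{\operatorname{Hom}}

\begin{document}

\title{Sharp finiteness theorems for formal Lie group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a Lie group $G$ with finitely many components and maximal compact subgroup $K$ act formally on $(\C^n,0)$. Binyamini placed the matrix coefficients of the action in a Noetherian algebra of dimension at most $\dim G+n(\dim G-\dim K)$. We prove the bound $\dim G-\rk K+n-1$, to be raised by one in an explicit list of cases. For $n\ge2$ and $\dim G>\rk K$ this is optimal among finitely generated algebras, and among all Noetherian algebras if $\dim G\ge n-1$.

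We then relax the hypothesis on the components. In particular, Noetherianity persists when the group of components is finitely generated and has $m^{o(\log m)}$ subgroups of index at most $m$. For every $\varepsilon>0$ it fails for some group with subgroup growth at most $m^{\varepsilon\log m}$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let a group $G$ act by formal diffeomorphisms on $(\C^n,0)$, and let $V,W$ be germs of formal schemes. One would like to know when the finite values of the intersection multiplicity $(g^*V,W)$ are bounded as $g$ runs over $G$. The question originates in the work of Shub and Sullivan \cite{SS} on indices of periodic points. Arnold \cite{Arnold} treated the iterates of one biholomorphism. Seigal and Yakovenko \cite{SY} treated commutative groups generated by finitely many diffeomorphisms and flows. They showed that boundedness follows once the Taylor coefficients of the action, as functions on $G$, lie in a Noetherian algebra. Binyamini established this property for Lie groups.

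\begin{Thm}[\cite{Bin}]\label{thm:bin}
Suppose that a Lie group $G$ with finitely many components acts formally on $(\C^n,0)$, and let $K$ be a maximal compact subgroup. Then some Noetherian algebra of continuous functions on $G$, of Krull dimension at most
\begin{equation}\label{eq:bin}
 \dim G+n(\dim G-\dim K),
\end{equation}
contains all matrix coefficients of the action.
\end{Thm}

The algebra constructed in \cite{Bin} is finitely generated. It is obtained by writing $G$ as a product of $K$ and one-parameter subgroups, each of which contributes up to $n$ exponentials.

The closest subsequent work is due to Rib\'on \cite{Rib}. He calls a group of formal diffeomorphisms \emph{finite dimensional} if the Zariski closures of its groups of jets have bounded dimension. He proves that this property is preserved under finite, finitely generated abelian and connected Lie extensions, and establishes it for several classes of virtually solvable groups.

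\begin{Thm}[\cite{Rib}]\label{thm:rib}
For a finite dimensional group, the finite values of $(g^*V,W)$ are bounded for every $V,W$. Every virtually polycyclic group of formal diffeomorphisms is finite dimensional.
\end{Thm}

For $n=2$, Rib\'on \cite{Rib2} also showed that boundedness of intersection multiplicities is equivalent to finite jet determination.

In this paper we improve both the bound and the hypothesis of Theorem~\ref{thm:bin}. The product in \eqref{eq:bin} is replaced by a sum. The reason is that all the exponentials are accounted for by a single maximal torus of the Zariski closure, whose dimension is at most $n$. For groups with infinitely many components we give a sharp bound in terms of Hirsch length, a necessary and sufficient condition for a bound that is uniform over open subgroups, and the exact threshold for Noetherianity in terms of subgroup growth. The results are stated in \S\ref{sec:statement} and proved in \S\ref{sec:proofs}.

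\section{Statement of our results}\label{sec:statement}

\subsection{Notation}

Lie groups are real and finite dimensional, with any number of components, so discrete groups are included. For a Lie group $G$ with identity component $G^0$ we put
\[
 \Gamma=G/G^0,\qquad d=\dim G,\qquad
 k=\text{the largest dimension of a compact torus in }G.
\]
If $\Gamma$ is finite, $k$ is the rank of a maximal compact subgroup.

Let $\Diff[[\C^n,0]]$ be the group of automorphisms of the $\C$-algebra $\C[[x_1,\dots,x_n]]$, and let $\Diff_j$, $j\ge1$, be the algebraic group of their $j$-jets. A \emph{formal action} of $G$ on $(\C^n,0)$ is a homomorphism $\rho:G\to\Diff[[\C^n,0]]$ whose jets $\rho_j:G\to\Diff_j$ are homomorphisms of Lie groups. Its \emph{matrix coefficients} are the functions assigning to $g$ the coefficient of $x^\beta$ in $\rho(g)x^\alpha$. We write $A_\rho\subset C(G)$ for the algebra generated by the matrix coefficients and by $1/\delta$, where $\delta(g)$ is the determinant of the linear part of $\rho(g)$.

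Let $H_j$ be the Zariski closure of $\rho_j(G)$. Following \cite{Rib}, put
\[
 \dim\rho=\sup_j\dim H_j .
\]
The next lemma is essentially contained in \cite{Rib}.

\begin{Lem}\label{lem:dim}
If $\dim\rho<\infty$, then $A_\rho$ is finitely generated, of Krull dimension $\dim\rho$. Every finitely generated algebra $R$ of functions on $G$ containing the matrix coefficients has $\dim R\ge\dim\rho$.
\end{Lem}

\begin{proof}
The coordinate ring of $\Diff_j$ is generated by the matrix entries and the inverse of the determinant of the linear part. Hence $A_\rho$ is the increasing union of the rings $\C[H_j]$. The map $H_{j+1}\to H_j$ is onto, and its kernel is unipotent and therefore connected. So it is an isomorphism whenever the two dimensions agree. This proves the first claim. The second follows from the inclusions $\C[H_j]\subset R[1/\delta]$ of finitely generated algebras.
\end{proof}

\subsection{The optimal bound}

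Call a triple $(d,k,n)$ \emph{exceptional} if $k\ge n$ and $d-k=\sum n_i(n_i-1)$ for some partition $n=n_1+\dots+n_s$.

\begin{Thm}\label{thm:main}
Let $\rho$ be a formal action on $(\C^n,0)$ of a Lie group $G$ with finitely many components. Then $A_\rho$ is finitely generated, and
\begin{equation}\label{eq:main}
 \dim A_\rho\le
 \begin{cases}
  d-k+n&\text{if $(d,k,n)$ is exceptional,}\\
  d-k+n-1&\text{otherwise.}
 \end{cases}
\end{equation}
In particular $\dim A_\rho\le\dim G+n-1$. If $G^0$ has no nontrivial continuous homomorphism to $\R$, then $\dim A_\rho\le\dim G$.
\end{Thm}

For compact $G$ the last assertion recovers \eqref{eq:bin}, and for every noncompact $G$ the bound \eqref{eq:main} is smaller than \eqref{eq:bin}. For $G=\R^d$, for instance, $d(n+1)$ is replaced by $d+n-1$.

A group has \emph{Hirsch length} $h<\infty$ if it has a finite subnormal series in which $h$ factors are infinite cyclic and the others are torsion groups. No finite generation is assumed. Hirsch length is additive in extensions and does not increase on passing to subgroups or quotients.

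\begin{Thm}\label{thm:hirsch}
If $\Gamma$ has Hirsch length $h<\infty$, then every formal action $\rho$ of $G$ on $(\C^n,0)$ satisfies
\[
 \dim\rho\le d-k+\max(h,1)+n-1 .
\]
\end{Thm}

For cyclic and one-parameter groups these theorems give the bound $n$ known from \cite{Rib}. For virtually polycyclic $\Gamma$, the finiteness of $\dim\rho$ also follows from \cite{Rib}. Our bounds are attained.

\begin{Thm}\label{thm:sharp}
Let $n\ge2$, $d\ge k\ge0$ and $h\ge0$.
\begin{enumerate}
\item If $d-k+h\ge1$, then $G=(S^1)^k\times\R^{d-k}\times\Z^h$ has an action on $(\C^n,0)$ with $\dim\rho=d-k+h+n-1$.
\item If $(d,k,n)$ is exceptional, then some compact connected group $G$ of dimension $d$ and rank $k$ has an action on $(\C^n,0)$ with $\dim\rho=d-k+n$.
\end{enumerate}
If $d\ge n-1$, these actions can be chosen so that every Noetherian algebra of functions on $G$ containing the matrix coefficients has Krull dimension at least $\dim\rho$.
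\end{Thm}

\begin{Rem}
When $d<n-1$ we prove optimality only among finitely generated algebras. Other Noetherian algebras can have smaller dimension. For example, if $\lambda_1,\dots,\lambda_n$ are real, the elements of $\C(t,e^{\lambda_1t},\dots,e^{\lambda_nt})$ without real poles form a principal ideal domain, since each is a polynomial in $t$ times a unit. We do not know the best bound for arbitrary Noetherian algebras in this range.
\end{Rem}

\subsection{Conditions on the group of components}

The hypothesis of Theorem~\ref{thm:bin} passes to open subgroups, and the bound is the same for all of them. The groups admitting such a uniform bound can be described completely.

\begin{Thm}\label{thm:open}
For a Lie group $G$ the following are equivalent.
\begin{enumerate}
\item There is a constant $C$ such that $\dim\rho\le n+C$ for every $n$ and every formal action $\rho$ of an open subgroup of $G$ on $(\C^n,0)$.
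\item There is a constant $C$ such that the matrix coefficients of every formal action of an open subgroup of $G$ on $(\C^2,0)$ lie in a Noetherian algebra of functions of Krull dimension at most $C$.
\item For some $r$, no subgroup of $\Gamma$ maps onto $\Z^{r+1}$.
\end{enumerate}
\end{Thm}

If only actions of $G$ itself are considered, $\Gamma$ may be much larger. Let $s_m(\Gamma)$ be the number of subgroups of index at most $m$ in $\Gamma$.

\begin{Thm}\label{thm:growth}
\leavevmode
\begin{enumerate}
\item Suppose that $\Gamma$ is finitely generated and $s_m(\Gamma)\le m^{o(\log m)}$. Then $\dim\rho<\infty$ for every formal action $\rho$ of $G$, so $A_\rho$ is finitely generated.
\item For every $\varepsilon>0$ there is a finitely generated group $\Gamma$ of polynomial automorphisms of $(\C^4,0)$, with $s_m(\Gamma)\le m^{\varepsilon\log m}$ for all large $m$, whose matrix coefficients lie in no Noetherian algebra of functions. Moreover, the finite values of $(g^*V,W)$, $g\in\Gamma$, are unbounded for some hyperplane $V$ and line $W$.
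\end{enumerate}
\end{Thm}

Part (1) allows $\Gamma$ to contain free groups. It applies, for example, to arithmetic groups over number fields with the congruence subgroup property, see \cite{LS}.

The two applications of Theorem~\ref{thm:bin} given in \cite{Bin} extend accordingly. For finite $\Gamma$ the second goes back to \cite{BRWZ}.

\begin{Cor}
Suppose that $\Gamma$ satisfies condition (3) of Theorem~\ref{thm:open} or the hypothesis of Theorem~\ref{thm:growth}(1), and let $\rho$ be a formal action of $G$. Then the finite values of $(g^*V,W)$ are bounded for every $V,W$, and the elements of $\rho(G)$ are determined by their jets of a fixed order.
\end{Cor}

\begin{proof}
In both cases $\dim\rho<\infty$, so Theorem~\ref{thm:rib} gives the first claim. The second holds because $H_{j+1}\to H_j$ is an isomorphism for large $j$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

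For a linear algebraic group $H$, let $\rk H$ be the dimension of a maximal torus and put
\[
 \nu(H)=\dim H-\rk H .
\]
Dimension and rank are additive in exact sequences, hence so is $\nu$. We use \cite{Borel} for standard facts on algebraic groups.

The \emph{hull} of a complex Lie algebra of matrices is the smallest algebraic group whose Lie algebra contains it. The hull is connected. We need the following theorem of Chevalley.

\begin{Thm}[{\cite[7.8, 7.9]{Borel}}]\label{thm:chev}
If $H$ is the hull of $\fa$ and $\fh=\Lie H$, then $\Lie[H,H]=[\fh,\fh]=[\fa,\fa]$.
\end{Thm}

\begin{Lem}\label{lem:hull}
Let $H$ be the hull of $\fa$, and let $\ft$ be the Lie algebra of any maximal torus $T\subset H$. Then $\fh=\fa+\ft$.
\end{Lem}

\begin{proof}
The group $H/T[H,H]$ is connected, commutative and of rank zero, so it is a vector group. By Theorem~\ref{thm:chev}, $\fa+\ft$ contains $\Lie(T[H,H])$, and is thus the preimage of a linear subspace of this vector group. A linear subspace is an algebraic subgroup. Therefore $\fa+\ft$ is the Lie algebra of an algebraic subgroup of $H$, which equals $H$ by minimality.
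\end{proof}

Let $\rho$ be a formal action of an arbitrary Lie group $G$. Let $N_j$ be the Zariski closure of $\rho_j(G^0)$. It is normal in $H_j$, and $\Gamma$ maps to $Q_j=H_j/N_j$ with Zariski dense image.

\begin{Prop}\label{prop:basic}
For every $j$,
\begin{equation}\label{eq:basic}
 \dim H_j=\nu(N_j)+\nu(Q_j)+\rk H_j,\qquad
 \nu(N_j)\le d-k,\qquad \rk H_j\le n .
\end{equation}
If $\rk H_j=n$, then the zero weight space of a maximal torus $T$ in $\Lie H_j$ is $\Lie T$.
\end{Prop}

\begin{proof}
The equality is the additivity of $\nu$. Let $\fg=\Lie G$, and let $S\subset G$ be a compact torus of dimension $k$ with Lie algebra $\fs$. The group $N_j$ is the hull of $\fa=d\rho_j(\fg_\C)$. The representation $\rho_j|_S$ extends to an algebraic representation of $(\C^*)^k$, so the Zariski closure $T_S$ of $\rho_j(S)$ is a torus with Lie algebra $d\rho_j(\fs_\C)$. Choose a maximal torus of $N_j$ containing $T_S$, with Lie algebra $\ft$. By Lemma~\ref{lem:hull} the map
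\begin{equation}\label{eq:onto}
 d\rho_j:\fg_\C/\fs_\C\longrightarrow(\Lie N_j)/\ft
\end{equation}
is onto. Hence $\nu(N_j)\le d-k$.

The group $\Diff_j$ is an extension of $\GL_n(\C)$ by a unipotent group, so its maximal tori are conjugate to the torus of diagonal linear maps. This gives $\rk H_j\le n$. The Lie algebra of $\Diff_j$ has the basis $x^\alpha\partial_i$, $1\le|\alpha|\le j$, and $x^\alpha\partial_i$ has weight $\alpha-e_i$ for the diagonal torus. The weight is zero only for the fields $x_i\partial_i$, which proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here $Q_j$ is finite, so $\dim\rho\le d-k+n$ by \eqref{eq:basic}. By Lemma~\ref{lem:dim}, $A_\rho$ is finitely generated of dimension $\dim\rho$. Fix $j$ with $\dim N_j=\dim\rho$, put $N=N_j$ and $\fh=\Lie N$, and keep the notation of the last proof.

Suppose that $\dim N=d-k+n$. We must show that $(d,k,n)$ is exceptional. We have $\rk N=n$, and \eqref{eq:onto} is an isomorphism. After conjugating in $\Diff_j$, we may assume that $\ft$ is the Lie algebra of the diagonal torus $T$. The nonzero weight spaces of $T$ in $\fh$ lie in $[\fh,\fh]\subset\fa$, and the zero weight space is $\ft$. Thus
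\[
 \fa=(\fa\cap\ft)+[\fh,\fh].
\]
The injectivity of \eqref{eq:onto} gives $\fa\cap\ft=\Lie T_S$. Consequently $\fa$ is the Lie algebra of the algebraic group $T_S[N,N]$. As $N$ is the hull of $\fa$, we get $\fa=\fh$ and then $T_S=T$. In particular $k\ge n$.

The isomorphism \eqref{eq:onto} is $S$-equivariant, and its source is the complexification of a real representation of $S$. Since $\rho_j(S)$ is Zariski dense in $T$, the set of weights of $T$ in $\fh/\ft$ is invariant under change of sign. The coordinates of the weight $\alpha-e_i$ add up to $|\alpha|-1\ge0$, so only weights with $|\alpha|=1$ occur. Hence $\fh$ is spanned by the fields $x_l\partial_i$, where $(i,l)$ runs through a reflexive and symmetric relation on $\{1,\dots,n\}$. The relation is transitive because $\fh$ is a Lie algebra. If its classes have sizes $n_1,\dots,n_s$, then $d-k=\dim\fh/\ft=\sum n_i(n_i-1)$. This proves \eqref{eq:main}.

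Finally, suppose that $G^0$ has no nontrivial continuous homomorphism to $\R$. Then $G^0\to N/[N,N]$ factors through a compact torus. Its image is Zariski dense, so, as for $T_S$ above, $\fa$ maps onto $\fh/[\fh,\fh]$. Since $\fa\supset[\fh,\fh]$, we obtain $\fh=\fa$ and $\dim N\le d$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hirsch}}

For polycyclic groups, the first assertion of the next lemma is familiar from Mostow's theory of algebraic hulls \cite{Mostow}.

\begin{Lem}\label{lem:hirsch}
Let a linear algebraic group $Q$ contain a Zariski dense subgroup $\Lambda$ of Hirsch length at most $h$. Then $\nu(Q)\le h$. If $h\ge1$ and the zero weight space of a maximal torus $T$ in $\Lie Q$ is $\Lie T$, then $\nu(Q)\le h-1$.
\end{Lem}

\begin{proof}
Taking closures of a defining series of $\Lambda$, we obtain a subnormal series of $Q$ in which each factor has a dense cyclic or torsion subgroup. In the cyclic case the factor is commutative and has $\nu\le1$, by the Jordan decomposition. A torsion group of complex matrices consists of semisimple elements and is virtually abelian by the Jordan--Schur theorem. So in the torsion case the identity component of the factor is a torus. It follows that $\nu(Q)\le h$ and that $Q^0$ is solvable.

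For the second assertion, suppose that $\nu(Q)=h\ge1$. We may assume $Q$ connected, so that $Q=T\ltimes U$ with $U$ unipotent of dimension $h$. Since $T$ has no zero weight in $\Lie U$, we have $U=[Q,Q]$. Hence $\Delta=\Lambda\cap U$, which contains $[\Lambda,\Lambda]$, is dense in $U$. By the first assertion $\Delta$ has Hirsch length $h$, so $\Lambda/\Delta$ is a torsion group.

Similarly $\Delta\cap[U,U]$ is dense in $[U,U]$, so it has Hirsch length at least $\dim[U,U]$. The image of $\Delta$ in the nonzero vector space $U/[U,U]$ therefore has rank at most $\dim U/[U,U]$. This image spans the space, so its $\Q$-span is a rational form, preserved by $\Lambda/\Delta$. The eigenvalues of elements of $\Lambda/\Delta\subset T$ on this space are thus roots of unity of bounded degree over $\Q$, and so lie in a finite set. Since $\Lambda/\Delta$ is dense in the connected group $T$, all weights of $T$ in $U/[U,U]$ are zero. This is a contradiction.
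\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hirsch}]
If $\rk H_j\le n-1$, combine \eqref{eq:basic} with $\nu(Q_j)\le h$. If $\rk H_j=n$, the last assertion of Proposition~\ref{prop:basic} passes to the quotient $Q_j$, because maximal tori and their zero weight spaces map onto those of $Q_j$. Lemma~\ref{lem:hirsch} then gives $\nu(Q_j)\le\max(h,1)-1$, and we apply \eqref{eq:basic} again.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:sharp} and~\ref{thm:open}}

Krull dimension can drop on passing to a larger Noetherian algebra, so the lower bounds require an argument.

\begin{Lem}\label{lem:tree}
Let $R$ be a Noetherian $\C$-algebra of functions on a nonempty set $X$, and let $f_1,\dots,f_r\in R$. Suppose that each $f_i$ takes infinitely many values on every nonempty common level set of $f_1,\dots,f_{i-1}$ (on $X$, if $i=1$). Then $\dim R\ge r$.
\end{Lem}

\begin{proof}
We use induction on $r$, the case $r=0$ being clear. There are finitely many minimal primes in $R$, and each contains $f_1-c$ for at most one $c\in\C$. Choose a value $c$ of $f_1$ such that $f_1-c$ lies in none of them. The restriction $R'$ of $R$ to $\{f_1=c\}$ is a quotient of $R/(f_1-c)$. Hence $\dim R\ge\dim R'+1\ge r$.
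\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Put $q=d-k+h$. Let $z_1,\dots,z_k$ be the coordinates on $(S^1)^k$, and $t_1,\dots,t_q$ those on $\R^{d-k}\times\Z^h$, with the real ones first. Name the variables $x_1,\dots,x_{n-1},y$. Given characters $\chi_1,\dots,\chi_{n-1}:G\to\C^*$, define
\[
 \rho(g)y=y,\qquad
 \rho(g)x_i=\chi_i(g)\exp(t_1y+t_2y^2+\dots+t_qy^q)\,x_i .
\]
This is an action. The coefficient of $x_1y^i$ in $\rho(g)x_1$, for $i\le q$, is $\chi_1$ times the sum of $t_i$ and a polynomial in $t_1,\dots,t_{i-1}$. Therefore
\[
 A_\rho=\C[\chi_1^{\pm1},\dots,\chi_{n-1}^{\pm1},t_1,\dots,t_q].
\]
Let $l=\min(k,n-1)$ and take $\chi_i=z_i$ for $i\le l$. For $i>l$ take $\chi_i=e^{\lambda_it_1}$, with real $\lambda_i$ linearly independent over $\Q$. The functions $\chi_1,\dots,\chi_{n-1},t_1,\dots,t_q$ are then algebraically independent, which proves (1).

For (2), let $G=U(n_1)\times\dots\times U(n_s)\times(S^1)^{k-n}$ act by block diagonal matrices, the last factor acting trivially. Then $\dim\rho=\sum n_i^2=d-k+n$.

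Now let $R$ be a Noetherian algebra of functions containing the matrix coefficients. Inverting $\delta$ does not increase its dimension, so we may assume $R\supset A_\rho$. In case (1) with $d\ge n-1$ we have $n-1-l\le d-k$, and we change the choice of characters to
\[
 \chi_{l+i}=\exp(2\pi\sqrt{-1}\,t_i),\qquad 1\le i\le n-1-l .
\]
A common level set of the characters restricts each $t_i$ at most to a coset of $\Z$. So Lemma~\ref{lem:tree} applies to $\chi_1,\dots,\chi_{n-1},t_1,\dots,t_q$ and gives $\dim R\ge n-1+q$. Taking $R=A_\rho$ shows that $\dim\rho$ still equals $n-1+q$.

In case (2), $A_\rho$ contains the real and imaginary parts of the matrix entries. Some $\sum n_i^2$ of these are local coordinates on $\prod U(n_i)$. Restrict $R$ to a coordinate box and apply Lemma~\ref{lem:tree}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
Lemma~\ref{lem:dim} shows that (1) implies (2). If a subgroup of $\Gamma$ maps onto $\Z^q$, so does an open subgroup of $G$. Pull back the above action of $\Z^q$ with $n=2$ and $\chi_1=1$. After inverting $\delta$, Lemma~\ref{lem:tree} applied to $t_1,\dots,t_q$ gives $q\le C$. Hence (2) implies (3).

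Assume (3), a condition inherited by subgroups and quotients. Consider an action of an open subgroup, and let $\Lambda$ be the image of its group of components in $Q_j$. Then $\Lambda$ has no nonabelian free subgroup, so it is virtually solvable by the Tits alternative \cite{TitsAlt}. Let $\Lambda_1$ be a triangularizable subgroup of finite index, and let $\Delta=[\Lambda_1,\Lambda_1]$. The group $\Delta$ is torsion-free and nilpotent. A maximal abelian normal subgroup $A$ of $\Delta$ is its own centralizer, so $\Delta/A$ acts faithfully and unipotently on $A\otimes\Q$. By (3), the abelian groups $A$ and $\Lambda_1/\Delta$ have torsion-free rank at most $r$. Thus $\Lambda$ has Hirsch length at most $2r+\binom r2$. Lemma~\ref{lem:hirsch} and \eqref{eq:basic} now give (1) with $C=d-k+2r+\binom r2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:growth}(1)}

Passing from a linear group to a pro-$p$ completion is a standard device in the theory of subgroup growth \cite{LS}. The point here is that one prime and one subgroup of finite index serve for the jets of all orders, although the Taylor coefficients need not lie in a finitely generated ring. We use Shalev's gap theorem.

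\begin{Thm}[\cite{Shalev}, see also {\cite[Chapter 4]{LS}}]\label{thm:shalev}
Let $c<1/8$. If a pro-$p$ group has at most $m^{c\log_pm}$ open subgroups of index at most $m$ for all large $m$, then it is $p$-adic analytic.
\end{Thm}

\begin{proof}[Proof of Theorem~\ref{thm:growth}(1)]
By \eqref{eq:basic} it suffices to bound $\nu(Q_j)$. Let $\sigma_j:\Gamma\to Q_j$ be the natural map. The maps $H_j\to H_1$ and $N_j\to N_1$ are onto, and the first has unipotent kernel. Hence $Q_j\to Q_1$ is onto with unipotent kernel.

Fix a faithful representation of $Q_1$. The entries of the elements of $\sigma_1(\Gamma)$ generate a finitely generated ring $B$. By Noether normalization there is an integer $M\ge1$ such that $B[1/M]$ is integral over a polynomial ring $\Z[1/M][u_1,\dots,u_s]$. Choose a prime $p\nmid M$, send the $u_i$ to algebraically independent elements of $\Z_p$, and extend this to an isomorphism of fields $\C\cong\overline{\Q}_p$. Under this identification $B$ lies in the ring of integers $\mathcal O$ of a finite extension of $\Q_p$.

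Let $\Gamma_1$ consist of those $\gamma\in\Gamma$ for which $\sigma_1(\gamma)$ is the identity modulo the maximal ideal of $\mathcal O$. It has finite index, so it is finitely generated, and the $p$-adic closure of $\sigma_1(\Gamma_1)$ is a pro-$p$ subgroup of $Q_1$. The pro-$p$ completion $P$ of $\Gamma_1$ has at most $s_{m|\Gamma:\Gamma_1|}(\Gamma)$ open subgroups of index at most $m$. By Theorem~\ref{thm:shalev}, $P$ is $p$-adic analytic. We claim that $\nu(Q_j)\le\dim P$ for all $j$.

Write a faithful representation of $Q_j$ in block triangular form with irreducible diagonal blocks. A normal unipotent subgroup acts trivially on these blocks, so they are algebraic representations of $Q_1$. Choose a finite extension $E$ of $\Q_p$ containing $\mathcal O$, the coefficients of formulas for these representations, and the entries of the matrices $\sigma_j(\gamma)$ for a finite symmetric generating set of $\Gamma_1$. The block diagonal part of $\sigma_j(\Gamma_1)$ lies in a continuous image of a pro-$p$ group, so it preserves a lattice in each block. After rescaling these lattices by suitable powers of $p$, the finitely many generators preserve their direct sum. Thus the $p$-adic closure $P_j$ of $\sigma_j(\Gamma_1)$ is compact. It is an extension of a pro-$p$ group by a compact group of unipotent matrices, hence is a pro-$p$ group. It is therefore a continuous quotient of $P$.

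The group $P_j$ is a $p$-adic Lie group of matrices over $E$, and its Lie algebra $\fp$ has $\dim_{\Q_p}\fp\le\dim P$. The exponential maps a small lattice in $\fp$ onto a subgroup of finite index in $P_j$. So the hull of the $\overline{\Q}_p$-span of $\fp$ is the identity component of the Zariski closure of $P_j$, which is $Q_j^0$. Lemma~\ref{lem:hull} gives $\nu(Q_j)\le\dim_{\Q_p}\fp\le\dim P$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:growth}(2)}

Fix a prime $\ell\ge5$ and put
\[
 B_0=\Z[1/(\ell-1)!],\qquad B=B_0[y],\qquad \Gamma=E_3(B).
\]
Here $E_3(B)$ is the group generated by the elementary matrices $e_{ij}(a)$, $a\in B$. It is finitely generated, because $B$ is a finitely generated ring and
\begin{equation}\label{eq:comm}
 [e_{ij}(a),e_{jl}(b)]=e_{il}(ab)\qquad\text{for distinct }i,j,l .
\end{equation}
We count the subgroups of $\Gamma$ by bounding their level in terms of their index, as is done for arithmetic groups \cite{LS}. This takes two lemmas. The proof of the first adapts to finite abelian groups the maximal rank argument for spaces of matrices, compare \cite{Flanders,AKZ}.

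\begin{Lem}\label{lem:ideal}
Let $A_1,A_2,A_3$ be additive subgroups of index at most $m$ in $B$, with $A_1A_2\subset A_3$. Then $J^2\subset A_3$ for some ideal $J$ of index at most $m^4$.
\end{Lem}

\begin{proof}
Let $\Phi=\Hom(B/A_3,\Q/\Z)$. For an ideal $I$ and $\varphi\in\Phi$, put
\[
 I_\varphi=\{a\in I:\varphi(aI)=0\},\qquad
 w(I)=\max_{\varphi\in\Phi}|I:I_\varphi| .
\]
Each $I_\varphi$ is an ideal. The map $A_1\to\Hom(B/A_2,\Q/\Z)$, $a\mapsto\varphi(a\,\cdot)$, has kernel contained in $B_\varphi$. Hence $w(B)\le m^2$, and every $w(I)$ is finite since $I_\varphi\supset I\cap B_\varphi$.

Given $I$, choose $\varphi$ attaining $w(I)$ and let $J=I_\varphi$. We claim that $w(J)^2\le w(I)$. Take $\psi\in\Phi$, and set $X=I_\psi$ and $Y=I_{\psi+\varphi}$. Clearly $X\cap Y\subset J_\psi$. Also $(X+Y)\cap J\subset J_\psi$, because for $u\in X$, $v\in Y$ and $b\in J$ we have
\[
 \psi((u+v)b)=\psi(vb)=-\varphi(vb)=0 .
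\]
It follows that
\[
 w(I)^2\ge|I:X|\,|I:Y|=|I:X\cap Y|\,|I:X+Y|\ge w(I)\,|J:J_\psi|^2,
\]
which proves the claim.

Iterating from $I=B$, we obtain a descending chain of ideals with successive indices at most $m^2,m,m^{1/2},\dots$. It reaches an ideal $J$ with $w(J)=1$ and $|B:J|\le m^4$. Every $\varphi\in\Phi$ vanishes on $J^2$, so $J^2\subset A_3$.
\end{proof}

\begin{Lem}\label{lem:count}
An ideal $I$ of finite index in $B$ satisfies $|B:I^2|\le|B:I|^4$. The number of ideals of index at most $M$ is at most $M^{L+2}$, where $L=\log M/\log\ell$.
\end{Lem}

\begin{proof}
The coefficients of $y^i$ in the elements of $I$ of degree at most $i$ form an ideal of $B_0$. Let $a_i(I)$ be its index, so that $|B:I|=\prod_ia_i(I)$. The index of ideals in $B_0$ is multiplicative, so $a_i(I^2)\le a_{\lfloor i/2\rfloor}(I)\,a_{\lceil i/2\rceil}(I)$. Multiplying over $i$ gives the first claim.

The ideal $I$ is the annihilator of $B/I$. It is therefore determined by this abelian group together with the endomorphism $y$. There are at most $M^2$ abelian groups of order at most $M$. All prime factors of $|B/I|$ are at least $\ell$, so $B/I$ is generated by at most $L$ elements and has at most $M^L$ endomorphisms.
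\end{proof}

We also need three published results. For an ideal $I$, let $E_3(B,I)$ be the normal closure in $E_3(B)$ of the matrices $e_{ij}(a)$, $a\in I$.

\begin{enumerate}
\item[(a)] The subgroup generated by the $e_{ij}(a)$, $a\in I$, contains $E_3(B,I^2)$ (Tits \cite{TitsCong}, see also \cite{Nica}).
\item[(b)] Let $F$ be a finite quotient ring of $\Z[y]$, and let $K_2(F;3)$ be the kernel of the map from the Steinberg group $\St_3(F)$ to $\SL_3(F)$. This kernel is central and is the product of the corresponding groups for the local factors of $F$. Each of its elements is a product of at most three Steinberg symbols $\{u,v\}$, which are bimultiplicative in $u,v\in F^*$ (Kassabov and Nikolov \cite{KN}, building on work of Dennis and Stein).
\item[(c)] If every Sylow subgroup of a finite group is generated by $r$ elements, then the group is generated by $r+1$ elements (Guralnick \cite{Gur}, Lucchini \cite{Luc}).
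\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:growth}(2)]
Let $\Lambda\subset\Gamma$ have index at most $m$. The additive groups $A_{ij}=\{a:e_{ij}(a)\in\Lambda\}$ have index at most $m$, and $A_{ij}A_{jl}\subset A_{il}$ by \eqref{eq:comm}. Intersecting the six ideals given by Lemma~\ref{lem:ideal}, we find an ideal $J$ of index at most $m^{24}$ with $J^2\subset A_{ij}$ for all $i\ne j$. By (a), $\Lambda$ contains $E_3(B,I)$ for $I=J^4$. By Lemma~\ref{lem:count},
\[
 |B:I|\le M:=m^{384}.
\]

Put $L=\log M/\log\ell$. We count the subgroups of $\Gamma_I=\Gamma/E_3(B,I)$ for a given ideal $I$ of index at most $M$. The ring $F=B/I$ is a quotient of $\Z[y]$ with at most $L$ local factors, all of residue characteristic at least $\ell$. The group $\Gamma_I$ is a quotient of $\St_3(F)$, and by (b)
\[
 |\St_3(F)|\le M^9\cdot M^6=M^{15}.
\]

Let $p$ be a prime. If $p\ge\ell$, every $p$-subgroup of $\St_3(F)$ is generated by at most $15L$ elements, by the bound on its order. Suppose that $p<\ell$. The Sylow $p$-subgroup of the unit group of each local factor of $F$ is cyclic. By (b), the $p$-part of $K_2(F;3)$ is then an abelian group on at most $L$ generators. A $p$-subgroup of $\SL_3(F)$ embeds in the product of the groups $\SL_3$ over the residue fields. Over an algebraically closed field of characteristic different from $p$, a finite $p$-subgroup of $\GL_3$ is monomial, and so is generated by four elements. Hence every $p$-subgroup of $\St_3(F)$ is generated by at most $5L$ elements.

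By (c), every subgroup of $\St_3(F)$, and thus of $\Gamma_I$, is generated by at most $15L+1$ elements. Summing over the ideals $I$ with the help of Lemma~\ref{lem:count}, we obtain $s_m(\Gamma)\le M^{L+2}M^{15(15L+1)}$. That is,
\[
 \log s_m(\Gamma)\le\frac{226\cdot384^2}{\log\ell}(\log m)^2+17\cdot384\,\log m .
\]
If $\ell$ is large enough, this is at most $\varepsilon(\log m)^2$ for all large $m$.

Finally, let $\Gamma$ act on $\C[[x_1,x_2,x_3,y]]$ by
\[
 \rho(g)y=y,\qquad\rho(g)x_j=\sum_ig_{ij}(y)\,x_i .
\]
This is a faithful action by polynomial automorphisms. For $r\ge1$, the element $g_r=e_{12}(y^r)$ sends $x_2$ to $x_2+y^rx_1$ and fixes the other variables. So $g_r$ lies in $\ker\rho_r$ but not in $\ker\rho_{r+1}$. In any $\C$-algebra of functions containing the matrix coefficients, the ideals of functions vanishing on $\ker\rho_r$ therefore increase strictly, and the algebra is not Noetherian. Moreover,
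\[
 \rho(g_r)(x_2)+(x_1-y,x_2,x_3)=(x_1-y,x_2,x_3,y^{r+1})
\]
is an ideal of codimension $r+1$. Thus the translates of the hyperplane $\{x_2=0\}$ meet the line $\{x_1=y,\ x_2=x_3=0\}$ with arbitrarily large finite multiplicity.
\end{proof}

\end{document}
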